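# Constraining the axiverse with gluons and vacuum fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Late decays of heavy string axions limit the reheating temperature $T_{\rm reh}$. Yin *et al.* derived such limits from photon freeze-in in type IIB compactifications with $h^{1,1}\le100$, leaving at least three quarters of their models allowed up to $10^{16}$ GeV. We obtain stronger limits analytically, for any $h^{1,1}$. We first prove that an axion on a shrinkable divisor isolated from QCD has a gluon coupling bounded below in terms of the Calabi–Yau volume, and that the bound is sharp. For a weakly coupled 10 GeV axion, the resulting gluon freeze-in and hadronic decay lower the maximum $T_{\rm reh}$ by a factor $3\times10^5$ when the gauge divisors have equal volume. If this axion survives to recombination, it requires $T_{\rm reh}<10^{10}$ GeV for effective volumes up to $8\times10^6$, about 500 times the reach of photon freeze-in. We then include inflationary fluctuations, which survive any tuning of the misalignment angle. Any axion with mass between $10^5$ and $10^{10}$ eV that decays visibly with a lifetime above $10^{12}$ s then requires $T_{\rm reh}\lesssim2\times10^{13}$ GeV, however weak its couplings. These bounds apply model by model; we do not recompute the ensemble percentages.

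## I. Introduction

Axions were proposed to explain the absence of CP violation in QCD [1], and string compactifications contain many of them [2]. In type IIB string theory their masses depend exponentially on cycle volumes, so a model often has axions that are heavy enough to decay but outlive big bang nucleosynthesis (BBN) [3,4]. Even a tiny population of these particles is detectable through the energy it releases. Since freeze-in grows with the reheating temperature, the absence of a signal bounds $T_{\rm reh}$ [4,5].

Yin *et al.* [6] made this quantitative with the optical depth of the cosmic microwave background (CMB). They followed axions with masses of $10^5$–$10^{10}$ eV, produced through the photon coupling, with the misalignment population set to zero. For $h^{1,1}=20,50,100$ they found that about 15%, 15% and 10% of models need $T_{\rm reh}\lesssim10^{10}$ GeV. The excluded fraction reaches at most 25% at $10^{16}$ GeV. An axion that is kinetically isolated from the Standard Model can escape this test, because it is rarely produced and decays slowly.

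We show that two further effects limit this escape. Our approach has four steps:

- Solve for the gluon coupling of each heavy axion in terms of intersection data, and bound it from below.
- Bound the abundance from gluon freeze-in, allowing for coherence among the axions.
- Bound the abundance left by inflationary fluctuations when the mean field is tuned to zero.
- Compare both with published limits on energy injection.

Several ingredients are known. Volume-suppressed couplings between distant cycles occur in Swiss-cheese examples [7], and the responsible term in the metric is displayed in Ref. [4]. Benabou *et al.* [8] include gluon decays of heavy string axions. Agarwal *et al.* [9] bound $T_{\rm reh}$ through gluon emission of moduli with Planck-strength couplings. The overproduction of light scalars by inflationary fluctuations goes back to Ref. [10], and has been applied to string axions and to stable scalars [11]. The new element here is a lower bound on the coupling for general topology, with the limits on $T_{\rm reh}$ that follow from it. Our second bound applies the known mechanism of Ref. [10] to the axions of Ref. [6].

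Section II derives the couplings and abundances, and Sec. III collects the observational inputs. Section IV treats a single axion, Sec. V gives the limits on string models, and Sec. VI concludes.

## II. Axion cosmology

### A. Axions in string theory

We use the effective theory of Refs. [4,6], with the moduli heavy and fixed. Let $X$ be a Calabi–Yau threefold with Kähler form $J$ and volume $\mathcal V$ in string units. A divisor $D$ has volume $\varrho_D=\frac12D\cdot J^2$ and carries an axion $\theta_D=\int_DC_4$ of unit period. The inverse kinetic matrix is $2/M_{\rm Pl}^2$ times the positive definite form [4]

$$
\langle D,D'\rangle=\varrho_D\varrho_{D'}-\mathcal V\,D\cdot D'\cdot J. \tag{1}
$$

For an orthonormal basis $e_a$ and canonical fields $\phi_a$, this gives $\theta_D=\sqrt2\sum_a\langle D,e_a\rangle\phi_a/M_{\rm Pl}$.

List the linearly independent prime divisors $D_1,D_2,\dots$ that carry the leading instantons, in order of decreasing instanton scale. For hierarchical scales, the mass eigenstates $e_a$ are the Gram–Schmidt vectors of this list [4]. QCD lives on a prime divisor $Q$ with $\varrho_Q=40$, and the electroweak sector on a divisor $W$ with $\varrho_W<120$. The gluon coupling of the $n$-th axion is

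$$
\mathcal L\supset\frac{\alpha_s}{8\pi}\frac{\phi_n}{f_n}G\tilde G,\qquad \frac1{f_n}=\frac{2\sqrt2\,\pi\,|h_n|}{M_{\rm Pl}},\qquad h_n=\langle Q,e_n\rangle . \tag{2}
$$

Here $f_n$ is an inverse coupling. It is not the field range and can exceed $M_{\rm Pl}$.

Fix a heavy axion $n$, so that $Q$ is not among $D_1,\dots,D_n$. For $a,b\le n$ define

$$
C_{ab}=-D_a\cdot D_b\cdot J,\qquad \ell_a=D_a\cdot Q\cdot J,\qquad \varrho_a=\varrho_{D_a}. \tag{3}
$$

Distinct prime divisors meet in an effective curve or not at all. Hence $\ell_a\ge0$, and $C_{ab}\le0$ for $a\ne b$. We make two geometric assumptions:

1. $D_n$ and the gauge divisors are smooth, and every curve in $X$ has volume at least $\lambda$. In the stretched Kähler cone, $\lambda\ge1$.
2. The matrix $C$ is positive definite.

By the Hodge index theorem, assumption 2 holds if some class $H$ has $H^2\cdot J>0$ and $H\cdot D_a\cdot J=0$ for all $a\le n$. This is so whenever the heavy divisors can be shrunk to points, since $H$ can then be the pullback of an ample class. An example is any set of Kreuzer–Skarke divisors associated with interior points of two-faces.

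The *cluster* of $D_n$ consists of $D_n$ and those $D_a$, $a<n$, that are joined to it by a chain of intersecting divisors from the list. We call the axion *isolated* if its cluster does not meet $Q$.

**Positivity.** Write $C=A^{1/2}(1-P)A^{1/2}$, where $A$ is the diagonal part of $C$. The matrix $P$ is symmetric with non-negative entries. Its largest eigenvalue is below one because $C>0$, and by the Perron–Frobenius theorem this eigenvalue is its spectral radius. Therefore

$$
C^{-1}=A^{-1/2}\,(1+P+P^2+\cdots)\,A^{-1/2}. \tag{4}
$$

All entries of $C^{-1}$ are thus non-negative, and $(C^{-1})_{nn}\ge1/C_{nn}$. Moreover, $(C^{-1})_{na}>0$ exactly when $D_a$ belongs to the cluster of $D_n$.

**The exact coupling.** The Gram matrix of $D_1,\dots,D_n$ is $\mathsf G=\mathcal VC+\varrho\varrho^T$. The vector $\sum_b(\mathsf G^{-1})_{nb}D_b$ is orthogonal to $D_1,\dots,D_{n-1}$ and has squared norm $(\mathsf G^{-1})_{nn}$, so it is proportional to $e_n$. Set $w=C^{-1}\varrho$ and $\delta\mathcal V=\varrho\cdot w$. The Sherman–Morrison formula gives

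$$
\mathsf G^{-1}=\frac1{\mathcal V}\left(C^{-1}-\frac{ww^T}{\mathcal V+\delta\mathcal V}\right). \tag{5}
$$

Applying this to the vector $\langle D_a,Q\rangle=\varrho_Q\varrho_a-\mathcal V\ell_a$, we find

$$
h_n=\frac{U_n-L_n}{\sqrt{(\mathsf G^{-1})_{nn}}},\qquad
U_n=\frac{(\varrho_Q+w\cdot\ell)\,w_n}{\mathcal V+\delta\mathcal V},\qquad L_n=(C^{-1}\ell)_n. \tag{6}
$$

By Eq. (4), $U_n>0$ and $L_n\ge0$, and $L_n$ vanishes exactly when the axion is isolated. Isolation therefore removes $L_n$ but never $U_n$, and the heavier axions cannot cancel $U_n$.

**A bound on self-intersections.** Let $D\subset X$ be a smooth divisor. Mori's cone theorem [12] states that the closed cone of curves of the surface $D$ is generated by classes with $K_D\ge0$, together with rational curves $\Sigma$ obeying $0<-K_D\cdot\Sigma\le3$. Since $J\cdot\Sigma\ge\lambda$, the class $K_D+3J/\lambda$ is non-negative on the whole cone. The class $J|_D$ is ample, so it lies in this cone, and $(K_D+3J/\lambda)\cdot J\ge0$. Adjunction gives $K_D=D|_D$, and so

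$$
-D\cdot D\cdot J\le\frac{6\varrho_D}{\lambda}. \tag{7}
$$

**The coupling floor.** Equation (5) gives $(\mathsf G^{-1})_{nn}\le(C^{-1})_{nn}/\mathcal V$, and Eq. (4) gives $w_n\ge(C^{-1})_{nn}\varrho_n$. For an isolated axion, Eq. (6) then implies

$$
h_n\ge\frac{\varrho_Q\varrho_n\sqrt{\mathcal V\,(C^{-1})_{nn}}}{\mathcal V+\delta\mathcal V}
\ge\frac{\varrho_Q\varrho_n}{\mathcal V+\delta\mathcal V}\sqrt{\frac{\mathcal V}{C_{nn}}}
\ge\varrho_Q\sqrt{\frac{\varrho_n}{6\mathcal V_{\rm eff}}}, \tag{8}
$$

where the last step uses Eq. (7) and

$$
\mathcal V_{\rm eff}\equiv\frac{(\mathcal V+\delta\mathcal V)^2}{\lambda\mathcal V}.
$$

The quantity $\delta\mathcal V$ depends only on the heavy divisors, so $\mathcal V_{\rm eff}\simeq\mathcal V/\lambda$ at large volume. With $\varrho_Q=40$ and $M_{\rm Pl}=2.435\times10^{18}$ GeV,

$$
\boxed{\,f_n^2\le\frac{3M_{\rm Pl}^2\,\mathcal V_{\rm eff}}{4\pi^2\varrho_Q^2\varrho_n}=2.8\times10^{31}\,v\ {\rm GeV}^2,\qquad v\equiv\frac{10\,\mathcal V_{\rm eff}}{\varrho_n}.\,} \tag{9}
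$$

The number of axions does not appear explicitly. The constant is sharp: take $n=1$ and let $D_1$ be a $\mathbb P^2$, disjoint from $Q$, whose lines have volume $\lambda$. Then $\varrho_1=\lambda^2/2$ and $C_{11}=3\lambda$, and Eq. (8) becomes an equality as $\delta\mathcal V/\mathcal V\to0$.

Equation (9) also holds for a non-isolated axion with $L_n\ge2U_n$, since then $|U_n-L_n|\ge U_n$. If $D_n$ itself meets $Q$, then $L_n\ge\lambda^2/(6\varrho_n)$, while $U_n=O(1/\mathcal V)$ for fixed local geometry. This case is therefore covered at large volume. The floor can fail only when $0<L_n<2U_n$, and Eq. (6) still gives the coupling there.

Finally, suppose that $W$ is not in the list and that the cluster misses both $Q$ and $W$. Applying Eq. (6) to each divisor gives the photon coupling, in the normalization of Ref. [4]:

$$
g_{a\gamma\gamma}=\frac{\alpha E}{2\pi f_n},\qquad E=\frac{\varrho_W+w\cdot\ell^W}{\varrho_Q+w\cdot\ell}, \tag{10}
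$$

where $\ell^W_a=D_a\cdot W\cdot J$. We have $E=1$ if $W=Q$, and $E<3$ if no heavier divisor meets $W$. Such an axion cannot couple to photons without a comparable coupling to gluons.

### B. Axion production and decay

We take $T_{\rm reh}$ to mark the start of uninterrupted radiation domination. With $g_*=106.75$, the Hubble rate is $H=3.42\,T^2/M_{\rm Pl}$ and the entropy density is $s=46.8\,T^3$. We quote abundances before decay as $m_aY$, with $Y=n_a/s$. The corresponding dark matter fraction is $\mathcal F_a=m_aY/(4.36\times10^{-10}\,{\rm GeV})$.

**Gluon freeze-in.** The leading-order production rate per unit volume is [13]

$$
\gamma=\frac{\zeta(3)\,g_s^6T^6}{32\pi^7f_n^2}\ln\frac{1.501}{g_s}. \tag{11}
$$

This increases with $g_s$ at weak coupling, and $\alpha_s\ge1/40$ below the compactification scale. Integrating $dY/dT=-\gamma/(sHT)$ for $T_{\rm reh}\gg m_a$ gives

$$
Y\ge\kappa\,\frac{T_{\rm reh}}{f_n^2},\qquad\kappa=5.7\times10^9\ {\rm GeV}. \tag{12}
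$$

The plasma emits superpositions of mass eigenstates, so the species need not freeze in independently [4,14]. To control this effect, consider the occupation matrix at fixed comoving momentum:

$$
\dot{\mathcal N}=-i[\Omega,\mathcal N]-\tfrac12\{\Upsilon,\mathcal N-n_{\rm eq}\}.
$$

Here $\Upsilon\ge0$ is the damping matrix. We neglect thermal mass shifts, as in Ref. [6], so $\Omega$ is diagonal in the mass basis.

Let $\mathsf U$ be the evolution generated by $-i\Omega-\Upsilon/2$. Starting from $\mathcal N=0$, the solution is $\mathcal N=n_{\rm eq}(1-\mathsf U\mathsf U^\dagger)$. Define $\psi(t)=\mathsf U(t_f,t)^\dagger e_n$. Since $d|\psi|^2/dt=\psi^\dagger\Upsilon\psi$, the final occupation is $\mathcal N_{nn}=n_{\rm eq}\|\Upsilon^{1/2}\psi\|_2^2$, with the norm of $L^2(dt)$.

Let $\psi_0$ be the same vector for $\Upsilon=0$, which is $e_n$ up to a phase. Duhamel's formula and the Cauchy–Schwarz inequality give

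$$
\|\Upsilon^{1/2}(\psi_0-\psi)\|_2\le\frac x2\,\|\Upsilon^{1/2}\psi\|_2,\qquad x=\int\|\Upsilon\|\,dt .
$$

By the triangle inequality,

$$
\mathcal N_{nn}\ge\frac{n_{\rm eq}\int\Upsilon_{nn}\,dt}{(1+x/2)^2}. \tag{13}
$$

The numerator is the independent freeze-in result.

For thermal momenta, $x$ is the total freeze-in yield divided by $Y_{\rm eq}=2.6\times10^{-3}$. The total gluon coupling is $\sum_af_a^{-2}=8\pi^2\langle Q,Q\rangle/M_{\rm Pl}^2$, and Eq. (7) gives $\langle Q,Q\rangle\le1600+240\,\mathcal V/\lambda$. For $\mathcal V/\lambda\ge100$ and $\alpha_s=1/40$, the gluon contribution to $x$ is below $8\times10^{-21}(T_{\rm reh}/{\rm GeV})\,\mathcal V/\lambda$. Allowing a factor of ten for running and for the electroweak channels, Eq. (12) holds to about 10% when

$$
T_{\rm reh}\,\mathcal V/\lambda\lesssim10^{18}\ {\rm GeV}. \tag{14}
$$

A non-negative initial $\mathcal N$ only adds to the final one. An exclusion at one temperature therefore extends to all higher temperatures, even those that violate Eq. (14).

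**Vacuum fluctuations.** We assume slow-roll inflation in the Bunch–Davies state, with the same axion Lagrangian as today and fluctuations within the harmonic part of the potential. For $m_a\ll H_{\rm reh}$, a mode $k$ freezes with power $\mathcal P_\phi=(H_k/2\pi)^2$. The Hubble rate never increases, so $H_k\ge H_{\rm reh}$ for any reheating history.

Let $k_{\rm osc}$ be the value of $am_a$ when $H=m_a$. Numerically, $k_{\rm osc}\simeq1.4\times10^{16}(m_a/{\rm GeV})^{1/2}\,{\rm Mpc}^{-1}$. We keep only the 30 e-folds $e^{-32}<k/k_{\rm osc}<e^{-2}$. For $m_a\ge10^5$ eV these modes have $k>1\,{\rm Mpc}^{-1}$, so no choice of the mean field removes them. All other modes add non-negative energy.

The retained modes are still outside the horizon when oscillations begin, and evolve as

$$
\phi=\phi_i\,\Gamma(5/4)\,(2/m_at)^{1/4}J_{1/4}(m_at).
$$

At late times their energy density is $(4/\pi)\,\Gamma(5/4)^2\,m_a^{1/2}\langle\phi_i^2\rangle H^{3/2}$. With $\langle\phi_i^2\rangle\ge30\,(H_{\rm reh}/2\pi)^2$, this gives

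$$
m_aY\ge5.6\times10^{-17}\,{\rm GeV}\left(\frac{m_a}{\rm GeV}\right)^{1/2}\left(\frac{T_{\rm reh}}{10^{12}\,{\rm GeV}}\right)^4. \tag{15}
$$

**Decay.** For $m_a\gtrsim3$ GeV the hadronic width is [15]

$$
\Gamma_{gg}=b\,\frac{m_a^3}{f_n^2},\qquad b=\frac{\alpha_s^2}{32\pi^3}\left[1+\left(\frac{97}4-\frac{7n_f}6\right)\frac{\alpha_s}\pi\right]. \tag{16}
$$

At $m_a=3,10,100$ GeV we use $b=1.7\times10^{-4}$, $6.7\times10^{-5}$, $2.3\times10^{-5}$. Equation (10) then gives $\Gamma_{gg}/\Gamma_{\gamma\gamma}\simeq10^4/E^2$ at 10 GeV. As in Ref. [6], we neglect fermion couplings and decays into other axions.

## III. Energy injection by axion decay

Let $\xi(\tau_a)$ be the observational upper limit on $m_aY$ at lifetime $\tau_a$. Other axions only add to the injected energy, so we apply the limit to one species at a time. We use the following envelope of published results, rounded in the weaker direction:

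$$
\xi(\tau_a)=\begin{cases}10^{-13}\ {\rm GeV},&10^8\,{\rm s}\le\tau_a<10^{13}\,{\rm s},\\[2pt]10^{-18}\ {\rm GeV}\times\max\!\left(1,\ \tau_a/10^{15}\,{\rm s}\right),&\tau_a\ge10^{13}\,{\rm s}.\end{cases} \tag{17}
$$

The second line is the CMB limit. For long-lived decays into photons or electrons between 10 keV and 1 TeV, the weakest entry of Table I of Ref. [16] is $\tau_a/(f_{\rm EM}\mathcal F_a)>10^{24}$ s. The electromagnetic energy fraction is $f_{\rm EM}\simeq0.45$ for hadronic decays [17]. The CMB limits apply to any spectrum in this energy range, and they strengthen as $\tau_a$ decreases toward $10^{13}$ s [18].

The first line lies above the plotted photodissociation limits of Ref. [19], and we use it for $m_a\ge3$ GeV. For $\tau_a\ge10^{12}$ s it also follows from the CMB [18], and there we use it for all $m_a\ge10^5$ eV.

The second line exceeds $10^{-13}$ GeV once $\tau_a>10^{20}$ s. The vacuum population is then part of the dark matter and carries isocurvature. Let $\mathcal F_1$ be its dark matter fraction per e-fold of modes. Its density is quadratic in a Gaussian field, so even at zero mean field [20]

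$$
\mathcal P_S(k)\simeq4\mathcal F_1^2\ln(k/H_0). \tag{18}
$$

*Planck* requires $\mathcal P_S<8.3\times10^{-11}$ at $k=0.05\,{\rm Mpc}^{-1}$ [21], where the logarithm is 5.4. Thus $\mathcal F_1<2\times10^{-6}$, and the 30 e-folds in Eq. (15) carry $m_aY<3\times10^{-14}$ GeV. For the vacuum population, the value $\xi=10^{-13}$ GeV can therefore be used at every lifetime above $10^{12}$ s.

## IV. Single axion results

Equations (12) and (15) give two upper limits on $T_{\rm reh}$:

$$
T_{\rm glue}=\frac{\xi(\tau_a)\,f_n^2}{\kappa\,m_a}, \tag{19}
$$

$$
T_{\rm vac}=6.5\times10^{12}\,{\rm GeV}\left(\frac{\xi}{10^{-13}\,{\rm GeV}}\right)^{1/4}\left(\frac{\rm GeV}{m_a}\right)^{1/8}. \tag{20}
$$

The fourth root makes $T_{\rm vac}$ insensitive to order-one errors in $\xi$, including those from the small-scale patchiness of the vacuum population.

For comparison we need the photon-only yield. The single-axion example of Ref. [6] has $\mathcal F_a\approx10^{-7}$ at $m_a=10^5$ eV, $g_{a\gamma\gamma}=6\times10^{-13}\,{\rm GeV}^{-1}$ and $T_{\rm reh}=5$ MeV. We rescale it with their fitting formula at fixed prefactor, using $(10.75/106.75)^{3/2}$ for the degrees of freedom and 9.5 for the charged species. The result is

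$$
Y_\gamma\simeq7\times10^{13}\,{\rm GeV}\times g_{a\gamma\gamma}^2T_{\rm reh}. \tag{21}
$$

By Eqs. (10) and (12), gluons produce at least $60/E^2$ times as many axions.

For $\tau_a\ge10^{15}$ s the CMB constrains the product of abundance and width. We apply the same limit of $10^{24}$ s in both treatments, and call the photon-only result $T_\gamma$. At $m_a=10$ GeV,

$$
\frac{T_\gamma}{T_{\rm glue}}=f_{\rm EM}\,\frac{Y}{Y_\gamma}\,\frac{\Gamma_{gg}}{\Gamma_{\gamma\gamma}}\simeq\frac{3\times10^5}{E^4}. \tag{22}
$$

The improvement is more than five orders of magnitude for $E=1$, and more than three for any $E<3$.

Axions much lighter than the pion still decay to photons, but meson mixing replaces $E$ by $E-1.92$ in Eq. (10) [22]. At fixed mass and physical photon coupling, the limit on $T_{\rm reh}$ then improves by $60/(E-1.92)^2$. This is at least 16 for $0\le E\le3$.

Gluons do not tighten every photon-only number. For a more strongly coupled GeV axion, Eq. (16) can move the decay to before recombination. The photon-only limit is then invalid, and Eq. (19) with the BBN value of $\xi$ replaces it. The replacement can be weaker.

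## V. Constraints on reheating in string theory

We now insert the coupling floor into Eq. (19). Consider a model at any $h^{1,1}$ with an axion of mass $3\,{\rm GeV}\le m_a\le1\,{\rm TeV}$ that obeys Eq. (9). Its lifetime satisfies $\tau_a\le f_n^2/(b\,m_a^3)$, and the second line of Eq. (17) is non-decreasing in $\tau_a$. The weakest limit is therefore found at the largest allowed $f_n$. If the axion survives to recombination, $\tau_a\ge10^{13}$ s, then

$$
\boxed{\,\frac{T_{\rm reh}}{\rm GeV}\lesssim\max\left[\,4.9\times10^3\,v\,\frac{\rm GeV}{m_a},\ \ 1.4\,v^2\,\frac{6.7\times10^{-5}}{b}\left(\frac{\rm GeV}{m_a}\right)^4\right].\,} \tag{23}
$$

If instead $10^8\,{\rm s}\le\tau_a<10^{13}$ s, then

$$
T_{\rm reh}\lesssim4.9\times10^8\,v\,({\rm GeV}/m_a)\ {\rm GeV}. \tag{24}
$$

Both results require Eq. (14) to hold at the limiting temperature.

For $m_a=10$ GeV, Eq. (23) excludes $T_{\rm reh}\ge10^{10}$ GeV whenever $v<8\times10^6$. Photon freeze-in at the same coupling floor, with $E=1$, reaches only $v\simeq1.7\times10^4$. The volume grows steeply with $h^{1,1}$ [3], so this gain matters most at large $h^{1,1}$, where the limits of Ref. [6] weaken. Table I gives further examples.

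**Table I.** Upper limits on $T_{\rm reh}$ in GeV, for an axion that saturates Eq. (9) with $E=1$. The column $T_\gamma$ is the photon-only method evaluated with Eq. (21). The dash marks a case that violates Eq. (14).

| $m_a$ [GeV] | $v$ | $\tau_a$ [s] | $T_\gamma$ | $T_{\rm glue}$ | $T_{\rm vac}$ |
|---|---|---|---|---|---|
| 3 | $10^4$ | $4\times10^{13}$ | $4\times10^{11}$ | $2\times10^7$ | $3\times10^{11}$ |
| 10 | $10^5$ | $3\times10^{13}$ | $4\times10^{11}$ | $5\times10^7$ | $3\times10^{11}$ |
| 10 | $10^6$ | $3\times10^{14}$ | $4\times10^{13}$ | $5\times10^8$ | $3\times10^{11}$ |
| 10 | $10^7$ | $3\times10^{15}$ | $4\times10^{15}$ | $1.4\times10^{10}$ | $4\times10^{11}$ |
| 10 | $10^9$ | $3\times10^{17}$ | no limit | – | $1\times10^{12}$ |
| 100 | $10^3$ | $8\times10^{8}$ | outside the mass window of [6] | $5\times10^9$ | $4\times10^{12}$ |

At the largest volumes the vacuum limit takes over. It needs neither isolation nor the geometric assumptions of Sec. II A. Setting $\xi=10^{-13}$ GeV and $m_a\ge10^5$ eV in Eq. (20), we obtain

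$$
\boxed{\,T_{\rm reh}\lesssim2.1\times10^{13}\ {\rm GeV}\,} \tag{25}
$$

for every model that has one axion with $10^5\,{\rm eV}\le m_a\le10^{10}\,{\rm eV}$ and $\tau_a\ge10^{12}$ s. For lifetimes between $10^{13}$ and $10^{15}$ s, the limit tightens to $3.7\times10^{11}({\rm GeV}/m_a)^{1/8}$ GeV.

The exclusions of Ref. [6] come from axions in this mass window that are still present at recombination. Within their photon-only setting, the 25% exclusion that they reach at $10^{16}$ GeV is thus reached by $2\times10^{13}$ GeV, about 500 times lower. Every other model with such an axion is excluded there too, however small its couplings. Equation (25) is also stronger than the isocurvature limit from the QCD axion [23]. For a tuned angle and a decay constant above $10^{12}$ GeV, that limit corresponds to $T_{\rm reh}$ of order $10^{14}$ GeV or higher.

We have not evaluated these limits on the ensemble of Ref. [6], so we quote no new percentage at $10^{10}$ GeV. That number requires the divisor data of each model, from which Eq. (6) gives the couplings directly.

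## VI. Conclusions

Kinetic isolation suppresses the couplings of a heavy type IIB axion only down to a floor set by the volume. The floor, Eq. (9), follows from the signs of intersection numbers and from the cone theorem, and it holds at any Hodge number. The gluon coupling that it guarantees dominates production and, above a few GeV, decay. For weakly coupled axions near 10 GeV, this lowers the maximum reheating temperature by three to five orders of magnitude or more relative to photon freeze-in. Inflationary fluctuations add the limit in Eq. (25), which persists as the couplings go to zero.

The geometric result is exact within the tree-level, hierarchical effective theory of Refs. [4,6]. The temperature limits also use leading-order rates and the envelope in Eq. (17). The vacuum limit would fail if the axion were heavy during inflation, whereas the gluon limit would not. Both assume that decays into hidden states are subdominant.

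The observational input enters through a single function, $\xi(\tau_a)$. Gamma-ray searches at long lifetimes and hadronic BBN limits below $10^8$ s can therefore be added without changing the derivation.
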